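\documentclass{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Polar curves of rational hypergeometric functions]
{Bivariate rational hypergeometric functions and their polar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cattani, Dickenstein and
Rodr\'{\i}guez Villegas: in codimension two, the configurations $A$
with a stable rational $A$-hypergeometric function are the Lawrence
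and the essential Cayley configurations. A residue of the function
along a polar curve solves a classical hypergeometric equation. The
local monodromy of that equation shows that the curve has at most
three ends, and that the ends recover the Gale dual of $A$ up to pairs
of opposite vectors. No classification of algebraic hypergeometric
functions or of factorial ratios is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider vectors $a_1,\dots,a_n$ generating the lattice $\Z^d$. We
write $A$ both for this configuration and for the matrix having the
$a_j$ as columns, and we set $M:=\{m\in\Z^n : A\cdot m=0\}$. The rank
$n-d$ of $M$ is the \emph{codimension} of $A$. Each $m\in\Z^n$ is a
difference $m_+-m_-$ of vectors in $\N^n$ with disjoint supports. The
following functions were introduced by Gel'fand, Kapranov and
Zelevinsky \cite{gkz}.

\begin{definition}
A function $F(z_1,\dots,z_n)$ is \emph{$A$-hypergeometric} if, for
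some $\beta\in\C^d$, it satisfies the toric and Euler equations
\[
\partial^{m_+}F=\partial^{m_-}F\quad(m\in M),\qquad
\sum_{j=1}^n a_{ij}z_j\partial_jF=\beta_iF\quad(1\le i\le d).
\]
It is \emph{stable} if $\partial^uF\neq0$ for every $u\in\N^n$.
\end{definition}

Stable rational solutions exist only for very special $A$. A
\emph{Cayley configuration} is one of the form
\[
\{e_1\}\times A_1\ \cup\ \cdots\ \cup\ \{e_s\}\times A_s\ \subset\
\Z^s\times\Z^r,
\]
with $e_i$ the unit vectors of $\Z^s$. It is a \emph{Lawrence
configuration} when every $A_i$ has two points. It is \emph{essential}
when $s=r+1$ and $\dim\sum_{i\in I}A_i\ge|I|$ for all
$I\subsetneq\{1,\dots,s\}$. Two configurations are \emph{affinely
equivalent} if, up to order, they differ by an automorphism of $\Z^d$.

We keep the standing hypothesis of \cite{cdrv} that $A$ is not a
\emph{pyramid}, which means that no coordinate vanishes identically on
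$M$. We allow repeated points, so the two degenerate matrices admitted
by convention in \cite{cdrv} need no separate treatment. We need not
assume that $A$ lies in a hyperplane off the origin. Our aim is a new
proof of the main result of \cite{cdrv}.

\begin{theorem}[Cattani, Dickenstein, Rodr\'{\i}guez Villegas]
\label{main}
Let $A$ have codimension two. There is a stable rational
$A$-hypergeometric function exactly when $A$ is, up to affine
equivalence, a Lawrence configuration or an essential Cayley
configuration.
\end{theorem}

The question goes back to Cattani, Dickenstein and Sturmfels
\cite{rhf,binom}, who settled codimension one and constructed rational
solutions for both families. Cattani and Dickenstein \cite{cd} studied
seven points in codimension two. In \cite{cdrv}, Theorem~\ref{main} is
used to establish \cite[Conjecture~1.3]{rhf} in codimension two. The
proof given there, the only one we know of, passes to the diagonals of
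a Laurent expansion, which are algebraic functions. It then relies on
theorems of Eisenstein and Landau and on the list of integral
factorial ratios of height one, which has three families and $52$
sporadic members. That list is derived \cite{bober} from the
Beukers--Heckman classification of finite hypergeometric groups
\cite{bh}. Soundararajan \cite{sound} later obtained it by an
elementary argument that uses computer calculations.

Our strategy is to take residues instead of diagonals. A stable
rational solution gives a rational function $f(x,y)$ with a pole along
a curve $C\subset(\C^*)^2$. The residues of $f\,x^{-t}dx/x$ on the
sheets of $C$ solve a hypergeometric equation in $y$, and monodromy
permutes them up to scalars. This equation has a single singular point
in $\C^*$, where the monodromy fixes a hyperplane. So at most two
sheets come together over $\C^*$, and $C$ has at most three ends. The
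eigenvalues of the monodromy at $0$ and $\infty$ can be read both from
the ends of $C$ and from the Gale dual of $A$. For irrational $t$,
comparing the two answers gives the theorem. Beyond basic complex
analysis we use only the Riemann--Hurwitz formula and the local theory
of regular singular points.

Several ingredients have precedents. Hypergeometric groups that
permute a system of lines, with the reflection acting as a
transposition, occur in \cite[\S5]{bh} and as the Belyi induced
equations of Katz \cite[Ch.~3]{katz}; see also \cite{kn}.
Formula~\eqref{hk} is the Horn--Kapranov parametrization
\cite{kapranov}. The proofs of Lemmas~\ref{cancel} and~\ref{normal}
adapt arguments from \cite[\S2]{rhf} and \cite[\S2]{binom}, and
Lemma~\ref{gale} is the dictionary already used in \cite{cd,cdrv}. Our
construction of solutions averages over roots of unity, as in
\cite[\S7]{cdrv}. We prove what we need from each of these sources.

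\section{Univariate hypergeometric equations}\label{sec:ode}

Put $\theta=y\,d/dy$ and $\ee(\rho)=\exp(2\pi\sqrt{-1}\,\rho)$. This
section concerns operators
\[
L=P_+(\theta)-y\,P_-(\theta),
\]
where $P_+,P_-$ are non-zero polynomials, not both constant. Expand
$L$ in powers of $d/dy$. If $\deg P_+\ne\deg P_-$, the leading
coefficient is a monomial and $L$ has no singular point in $\C^*$.

Suppose that both degrees equal $N$. The leading coefficient is then a
multiple of $y^N(y-\kappa)$ with $\kappa\in\C^*$, and the singular
points $0,\kappa,\infty$ are regular. Let $V$ be the space of local
solutions at a base point near $\kappa$. Let $g_0,g_\kappa$ be the
monodromy operators of counterclockwise loops about $0$ and $\kappa$,
chosen so that $g_\infty=g_0g_\kappa$ is that of a large
counterclockwise circle. For an invariant subspace $W\subset V$ set
\[
\chi_W:=\frac{\det(X-g_0|_W)}{\det(X-g_\infty|_W)}\in\C(X).
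\]

We use two standard facts about a regular singular point
\cite[Ch.~4]{cl}: formal power series solutions converge, and the
eigenvalues of the local monodromy are the exponentials of the
indicial roots. Here the second fact says that the eigenvalues of
$g_0$, with multiplicities, are the $\ee(\rho)$ with $P_+(\rho)=0$,
and those of $g_\infty$ are the $\ee(\rho)$ with $P_-(\rho)=0$.

\begin{lemma}\label{reflection}
Let $W\subset V$ be an invariant subspace containing a solution that
is not holomorphic at $\kappa$. Then $g_\kappa$ fixes a hyperplane of
$W$ pointwise, and $\chi_W=\chi_V$.
\end{lemma}

\begin{proof}
Let $H\subset V$ consist of the solutions holomorphic at $\kappa$. We
recall the usual proof of Pochhammer's bound $\dim H\ge N-1$. The
coefficient of $(y-\kappa)^k$ in $L\sum_j c_j(y-\kappa)^j$ involves
only $c_0,\dots,c_{k+N-1}$, and the last of these is multiplied by a
polynomial of degree $N$ in $k$. Hence, from some $k_0$ on, the $k$-th
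equation merely determines $c_{k+N-1}$. The first $k_0$ equations have
$k_0+N-1$ unknowns, which gives the bound.

Since $W\not\subset H$, it follows that $H\cap W$ is a hyperplane of
$W$ and that $V=H+W$. Now $g_\kappa$ is the identity on $H$, hence on
$V/W$. So $g_0=g_\infty$ on $V/W$, and $\chi_V=\chi_W$.
\end{proof}

The functions $\chi$ that we shall meet are products of binomials. Let
$t$ be an irrational real number. For $b=(p,q)\in\Z^2$ with $q>0$,
define
\[
E_b:=X^q-\ee(-pt),\qquad E_{-b}:=1/E_b .
\]

\begin{lemma}\label{cancel}
If $\prod E_b=1$, where $b$ runs over a finite list of vectors with
non-zero second coordinates, then the list splits into pairs
$\{b,-b\}$.
\end{lemma}

\begin{proof}
Delete opposite pairs as long as possible, and suppose that something
is left. Choose a remaining vector $\pm(p,q)$ with $q>0$ maximal. For
$0<q'\le q$, the number $X_0=\ee((1-pt)/q)$ is a root of $E_{(p',q')}$
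if and only if
\[
q'/q+(p'-pq'/q)\,t\in\Z .
\]
As $t$ is irrational, this means $(p',q')=(p,q)$. So the product has a
zero or a pole at $X_0$, a contradiction.
\end{proof}

\section{Gale duality and bivariate rational functions}

From now on $n=d+2$. A basis $p,q$ of $M$ defines a \emph{Gale dual}
of $A$, namely the list $B$ of the vectors $b_i=(p_i,q_i)$,
$1\le i\le n$. They span $\R^2$, and none is zero because $A$ is not a
pyramid.

\begin{lemma}\label{gale}
Up to affine equivalence, $A$ is a Lawrence configuration if and only
if $B$ splits into opposite pairs. It is an essential Cayley
configuration if and only if $B$ splits into opposite pairs and one
triple that has sum zero and spans $\R^2$.
\end{lemma}

\begin{proof}
Since $A$ identifies $\Z^n/M$ with $\Z^d$, a sublist of $B$ has sum
zero exactly when its indicator vector lies in the row lattice of $A$.
The indicator vectors of the blocks of a partition span a direct
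summand of $\Z^n$, so if they lie in the row lattice they extend to a
basis of it. Thus $A$ can be put in Cayley form with $s$ given blocks
exactly when $B$ sums to zero on each block. This proves the first
assertion.

Such blocks have at least two elements, and $n=s+r+2$. So $s=r+1$
means that there are $r$ pairs and one triple. After translations,
$A_i=\{0,\gamma_i\}$ for $i\le r$ and
$A_{r+1}=\{0,\alpha_1,\alpha_2\}$. Then $M$ is identified with the
lattice of relations among
$\gamma_1,\dots,\gamma_r,\alpha_1,\alpha_2$. The triple spans $\R^2$
if and only if no non-zero $m\in M$ vanishes in its three positions,
that is, if and only if the $\gamma_i$ are independent. This holds
when $A$ is essential. Conversely, if the $\gamma_i$ are independent,
$A$ can fail to be essential only if, for some $j$, both $\alpha_1$
and $\alpha_2$ lie in the span of the $\gamma_i$ with $i\ne j$. But
then $\gamma_j$ occurs in no relation, and $A$ is a pyramid.
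\end{proof}

We need two forms of the toric equations. Write
$[c]_k=c(c-1)\cdots(c-k+1)$, and $[u]_k=\prod_i[u_i]_{k_i}$ for
vectors. For a Laurent series $\sum c_uz^u$ the equations say that
\begin{equation}\label{rec}
[u+m]_{m_+}\,c_{u+m}=[u]_{m_-}\,c_u\qquad(u\in\Z^n,\ m\in M).
\end{equation}
Next put $x=z^p$, $y=z^q$, and let $F=z^vf(x,y)$. The operator
$z_i\partial_i$ on $F$ corresponds to
$\ell_i:=v_i+p_i\,x\partial_x+q_i\,y\partial_y$ on $f$. As
$z_i^k\partial_i^k=[z_i\partial_i]_k$, the toric equations become
\begin{equation}\label{horn}
\prod_{m_i>0}[\ell_i]_{m_i}\,f\ =\ z^m\prod_{m_i<0}[\ell_i]_{-m_i}\,f
\qquad(m\in M).
\end{equation}

\begin{lemma}\label{normal}
If there is a stable rational $A$-hypergeometric function, then there
is one of the form $F=z^vf(x,y)$, where all $v_i$ are negative
integers and $f$ is a rational function with a pole in $(\C^*)^2$.
\end{lemma}

\begin{proof}
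Write the given function as $P/Q$ in lowest terms, and let
$\delta=\sum_ja_{ij}z_j\partial_j$. The Euler equation shows that $P$
divides $\delta P$ and $Q$ divides $\delta Q$. By degrees, $P$ and $Q$
are eigenvectors of every such $\delta$, so the exponents of each are
congruent modulo $M$. Hence $P/Q=z^vf(x,y)$ with $v\in\Z^n$ and $f$
rational. Applying $\partial_1\cdots\partial_n$ gives another stable
$A$-hypergeometric function of this shape, with each $v_i$ lowered by
one. We may therefore assume that all $v_i<0$.

Suppose $f$ has no pole in $(\C^*)^2$. Then $F=\sum c_uz^u$ is a
non-zero Laurent polynomial. Some exponent of $F$ has the form
$u=v+km$ with $0\ne m\in M$ and $k\in\N$. For this $m$, take $k$
maximal. Since $u_i<0$ whenever $m_i<0$, the right side of \eqref{rec}
is non-zero. Hence $c_{u+m}\ne0$, contradicting maximality.
\end{proof}

\section{Residues along a polar curve}\label{sec:res}

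Let $F=z^vf(x,y)$ be as in Lemma~\ref{normal}. Choose an irreducible
curve $C\subset(\C^*)^2$ along which $f$ has a pole, and let $S$ be
the compact Riemann surface with the same function field. The
\emph{ends} of $C$ are the points of $S$ where
$(\operatorname{ord}x,\operatorname{ord}y)\neq(0,0)$. Denote these
vectors of orders by $w_1,\dots,w_h$. Their sum is zero. A change of
basis in $M$ is a monomial change of the coordinates $x,y$, and there
are two cases.
\begin{itemize}
\item[(a)] Some monomial $x^iy^j$ with $(i,j)\ne(0,0)$ is constant on
$C$. As $C$ is connected we may take $\gcd(i,j)=1$, and then choose
the basis so that this monomial is $x$. Thus $C$ is a line
$x=\text{const}$, and $h=2$.
\item[(b)] No such monomial is constant on $C$. Each then has a zero
on $S$, so the $w_j$ span $\R^2$, and $h\ge3$.
\end{itemize}
In both cases we add a large multiple of $p$ to $q$, which leaves $x$
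unchanged, so that \emph{all $b_i$ and all $w_j$ have non-zero second
coordinate}. Then $y\colon S\to\mathbb P^1$ is a branched cover, say
of degree $D$, and the ends are the points over $0$ and $\infty$.

Over a small disc in general position, $C$ consists of $D$ disjoint
sheets $x=\xi_j(y)$ that meet no other polar curve of $f$. Fix
branches of $\log\xi_j$ and define, for $t\in\R$,
\[
G_j(y):=\Res_{x=\xi_j(y)}\ f(x,y)\,x^{-t}\,\frac{dx}{x}.
\]
To compute these residues, regard $x,y$ as functions on $S$ and expand
$f(xe^\varepsilon,y)=\sum_{l\ge-k}\phi_l\,\varepsilon^l$. The $\phi_l$
are meromorphic on $S$, $k\ge1$ is the order of the pole, and
$\phi_{-k}\ne0$. Then $G_j$ is a branch, on the $j$-th sheet, of
\begin{equation}\label{G}
G=x^{-t}\sum_{l=0}^{k-1}\phi_{-l-1}\,\frac{(-t)^l}{l!}.
\end{equation}

\begin{proposition}\label{residues}
The $G_j$ are annihilated by $L=P_+(\theta)-yP_-(\theta)$, where
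\begin{equation}\label{P}
P_\pm(\theta)=\prod_{\pm q_i>0}[\,v_i+p_it+q_i\theta\,]_{|q_i|}.
\end{equation}
They are linearly independent for all but finitely many $t$.
\end{proposition}

\begin{proof}
Locally in $y$, the residue is an integral over a fixed circle. It
commutes with $y$ and $y\partial_y$, and integration by parts turns
$x\partial_x$ into multiplication by $t$. So \eqref{horn} with $m=q$
gives $LG_j=0$.

We claim that the functions $\eta_j=\theta\xi_j/\xi_j$ are distinct.
In case (a) there is only one. In case (b), no $p_i-q_i\eta_j$
vanishes identically, because $y^{p_i}\xi_j^{-q_i}$ is not constant.
Use $\varepsilon=\log(x/\xi_j(y))$ and $y$ as coordinates near the
$j$-th sheet. For $l\ge1$, each factor $\ell_i-c$ in \eqref{horn}
turns a leading term $\psi(y)\varepsilon^{-l}$ into the leading term
$-l(p_i-q_i\eta_j)\psi(y)\varepsilon^{-l-1}$. Comparing leading terms
in \eqref{horn} with $m=p$, we find that the two sides have equally
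many factors and that
\begin{equation}\label{hk}
\xi_j=\prod_{i=1}^n(p_i-q_i\eta_j)^{p_i}.
\end{equation}
Thus $\eta_j$ determines $\xi_j$, and the claim follows.

By \eqref{G}, $\xi_j^{\,t}\,\theta^lG_j$ is a polynomial in $-t$ of
degree at most $k-1+l$. Its coefficient in that degree is
$\psi_j\eta_j^l$, where $\psi_j\neq0$ is the restriction of
$\phi_{-k}/(k-1)!$ to the $j$-th sheet. Hence the Wronskian
$\det(\theta^lG_j)_{0\le l<D,\,1\le j\le D}$ is $\prod_j\xi_j^{-t}$
times a polynomial in $-t$ with leading coefficient
$\prod_j\psi_j\prod_{i<j}(\eta_j-\eta_i)\neq0$. It vanishes
identically in $y$ for only finitely many $t$.
\end{proof}

\section{Classification of codimension-two configurations}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that a stable rational $A$-hypergeometric function
exists. We keep the notation of \S\ref{sec:res}, fix an irrational $t$
for which $G_1,\dots,G_D$ are independent, and let $W$ be their span.
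By \eqref{G}, continuation along a loop in the $y$-line permutes the
lines $\C G_j$ exactly as it permutes the sheets of $S$. In particular
$W$ is invariant under the monodromy of $L$. The Riemann--Hurwitz
formula for $y$ reads
\begin{equation}\label{RH}
\sum_{c\in\C^*}\bigl(D-\#y^{-1}(c)\bigr)
= h-2+2\operatorname{genus}(S).
\end{equation}

\smallskip\noindent
\emph{Step 1: some element of $W$ is singular at a point
$\kappa\in\C^*$.}
In case (b), \eqref{RH} gives a branch value $\kappa\in\C^*$, and a
small loop about it moves some line $\C G_j$. In case (a), $G$ is a
non-zero rational function of $y$. If it had no pole in $\C^*$, it
would be a Laurent polynomial, with extreme exponents $k_0\le k_1$,
and $LG=0$ would give $P_+(k_0)=P_-(k_1)=0$. The vanishing of
$P_+(k_0)$ implies that $v_i+p_it+q_ik_0\in\N$ for some $i$ with
$q_i>0$. As $t$ is irrational and $v_i<0$, this forces $p_i=0$ and
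$k_0>0$. In the same way $P_-(k_1)=0$ forces $k_1<0$, a contradiction.

It follows from \S\ref{sec:ode} that $\deg P_+=\deg P_-$, that
$\kappa$ is the only singular point of $L$ in $\C^*$, and that
Lemma~\ref{reflection} applies to $W$.

\smallskip\noindent
\emph{Step 2: $C$ has at most three ends.}
The local monodromy of $W$ is trivial at each
$c\in\C^*\setminus\{\kappa\}$, so $y$ is unbranched there. The cycles
of $g_\kappa$ on the lines $\C G_j$ correspond to the points of
$y^{-1}(\kappa)$, and each contributes at most one dimension to the
fixed space of $g_\kappa$ in $W$. By Lemma~\ref{reflection}, there are
at least $D-1$ cycles. So the left side of \eqref{RH} is at most $1$,
and $h\le3$.

\smallskip\noindent
\emph{Step 3: the ends determine $B$ up to opposite pairs.}
As $\rho$ runs over the roots of the $i$-th factor in \eqref{P},
$\ee(\rho)$ runs over the $|q_i|$ solutions of $X^{q_i}=\ee(-p_it)$.
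Therefore $\chi_V=\prod_iE_{b_i}$.

Now take an end with vector $w=(\mu,\nu)$. If $\nu>0$, it lies over
$0$ and corresponds to a cycle of $\nu$ sheets. Going $\nu$ times
around $0$ lifts to one turn around the end, which multiplies $G$ by
$\ee(-\mu t)$. On the span of these $\nu$ lines, $g_0$ thus has
characteristic polynomial $X^\nu-\ee(-\mu t)=E_w$. If $\nu<0$, going
$|\nu|$ times along the large circle lifts to one clockwise turn
around the end, and $g_\infty$ has characteristic polynomial
$X^{|\nu|}-\ee(\mu t)=1/E_w$ on the corresponding span. By
Lemma~\ref{reflection},
\[
\prod_{i=1}^nE_{b_i}\ =\ \chi_V\ =\ \chi_W\ =\ \prod_{j=1}^hE_{w_j}.
\]
By Lemma~\ref{cancel}, the list $b_1,\dots,b_n,-w_1,\dots,-w_h$ splits
into opposite pairs. In case (a) we have $w_1=-w_2$, so $B$ itself
splits into opposite pairs. In case (b) we have $h=3$, and
$w_1,w_2,w_3$ have sum zero and span $\R^2$. No two of them are
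opposite, so $B$ consists of this triple and opposite pairs. By
Lemma~\ref{gale}, $A$ is equivalent to a Lawrence or an essential
Cayley configuration.

\medskip
Conversely, let $B$ be of one of the two types in Lemma~\ref{gale}.
After renumbering, $B$ consists of a \emph{core} that spans $\R^2$,
followed by opposite pairs. The core is either a triple with
$b_1+b_2+b_3=0$, or two pairs with $b_1+b_2=b_3+b_4=0$. Accordingly,
let
\[
F_0=\frac1{z_1+z_2+z_3}\qquad\text{or}\qquad
F_0=\frac1{(z_1+z_2)(z_3+z_4)} .
\]
This function satisfies the toric equations of the rank-two lattice
$M_0$ defined by $m_1+m_2+m_3=0$, respectively $m_1+m_2=m_3+m_4=0$.
Expanding in powers of $z_2/z_1,z_3/z_1$, respectively
$z_2/z_1,z_4/z_3$, gives $F_0=z^{v^0}\sum_{m\in M_0}c^0_mz^m$, where
$c^0_m\ne0$ exactly for $m$ in a two-dimensional cone $K$. Since the
core spans $\R^2$, the projection $m\mapsto\bar m$ to the core
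coordinates embeds $M$ in $M_0$ as a sublattice $\bar M$ of finite
index. Let $I$ contain one index $i$ from each pair $\{i,i'\}$ outside
the core. Extend $v^0$ to $v\in\Z^n$ by $v_i=0$, $v_{i'}=-1$, and set
\[
F:=z^v\sum_{m\in M}(-1)^{\sum_{i\in I}m_i}\,c^0_{\bar m}\,z^m .
\]

The Euler equations hold with $\beta=A\cdot v$. To check \eqref{rec}
for $u\in v+M$, consider a pair outside the core, named so that
$l=m_i=-m_{i'}\ge0$. It contributes the factor $[u_i+l]_l$ on the left
and $[-1-u_i]_l=(-1)^l[u_i+l]_l$ on the right. The sign in the
definition of $F$ compensates for $(-1)^l$, so \eqref{rec} for $F$ is
a multiple of \eqref{rec} for $F_0$.

The subseries $\sum_{m\in\bar M}c^0_mz^m$ is the average of
$z^{-v^0}F_0$ under the substitutions $z^m\mapsto\zeta(m)z^m$, where
$\zeta$ runs over the characters of $M_0/\bar M$. Using the product of
all the conjugate denominators as a common denominator, we can write
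it as a quotient of Laurent polynomials with exponents in $\bar M$.
Substituting $(-1)^{\sum_{i\in I}m_i}z^m$ for $z^{\bar m}$ shows that
$F$ is rational.

Finally, since no $b_i$ is zero, there is $m\in M$ with $\bar m\in K$
and with no zero coordinate. All the monomials $z^{v+km}$, $k\in\N$,
occur in $F$, and a given $\partial^u$ annihilates only finitely many
of them. Hence $F$ is stable.
\end{proof}

\begin{example}
We illustrate Steps 2 and 3 with $A=(1\ 1\ 1)$ and
$F=1/(z_1+z_2+z_3)$. Take $p=(1,0,-1)$, $q=(1,1,-2)$ and $v=(0,0,-1)$.
Then $f=x/(x^2+x+y)$, the curve $C$ is $y=-x(1+x)$, and
\[
G=\frac{x^{-t}}{1+2x},\qquad
L=\theta(\theta+t)-y\,(2\theta+t+1)(2\theta+t+2).
\]
The two sheets meet over $\kappa=1/4$. The ends $x=0,-1,\infty$ have
vectors $(1,1)$, $(0,1)$, $(-1,-2)$, which are $b_1,b_2,b_3$.
\end{example}

\end{document}
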